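\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\pri}{\mathrm{pri}}
\newcommand{\ci}{c_{\mathrm{init}}}
\newcommand{\nb}{\bar n}

\title{A Short Proof of the Linear Convergence of\\ Mean Field Variational Inference for Community Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang and Zhou showed that Batch Coordinate Ascent Variational Inference for the Stochastic Block Model converges linearly to the minimax rate. We give a short, self-contained proof. Its probabilistic content is one union bound and one application of Markov's inequality. It uses no operator norm bound, no removal of high degree nodes and no Grothendieck inequality, and it treats sparse and dense networks together. It also gives a smaller contraction coefficient, and for $k$ communities of comparable size it weakens the signal condition from $nI/k^3\to\infty$ to $nI/k^2\to\infty$. The original statement needs one proviso: no community may contain all but $o(n/k)$ of the nodes. We prove the statement whenever this holds, show that it is false otherwise, and give a corrected version for the excluded case.
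\end{abstract}

\section{Introduction}

The mean field method replaces an intractable posterior by a product measure, which is usually fitted by coordinate ascent \cite{JGJS,BKM}. The objective is not convex, so a guarantee for its global optimizer need not apply to what is actually computed. For the Stochastic Block Model (SBM) \cite{HLL}, the global optimizer was studied by Celisse et al.\ \cite{CDP} and Bickel et al.\ \cite{BCCZ}. Zhang and Zhou \cite{ZZ} analyzed the iteration itself, in the form of Batch Coordinate Ascent Variational Inference (BCAVI). They showed that from a reasonable initializer it converges linearly to the minimax rate of \cite{ZZ16}.

Their proof splits the score of each node into an oracle term and a perturbation caused by the current error. The oracle term is treated by a stepwise approximation of the update. The perturbation is treated by the operator norm bound of \cite{LR} in dense networks. In sparse networks it is treated by the trimmed bound of \cite{CRV}, with a separate estimate for the trimmed nodes. The edge probabilities are controlled through Grothendieck's inequality, as in \cite{GV}. An initial error of constant order requires a second pass through the argument.

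Related splittings appear in the analyses of Lloyd-type algorithms by Lu and Zhou \cite{LZ} and by Gao and Zhang \cite{GZ}. Random initializers for BCAVI are studied in \cite{SWM}, and a thresholded variant with equal community sizes in \cite{LL}. The closest recent work is by Liu, Wang and Yue \cite{LWY}, who prove a uniform one-step contraction for variational EM with fixed $k$ and a general connectivity matrix. They combine an oracle likelihood ratio bound with an operator norm bound for a trimmed graph.

In this paper we prove the theorem of \cite{ZZ} from first principles.

\medskip
\noindent\textit{An Informal Statement of the Result:} Let $\pi^{(s)}$ be the $s$-th iterate, $Z^*$ the true assignment and $\ell$ the $\ell_1$ loss. Let $K\to\infty$ be the signal-to-noise ratio, which is of order $nI/k^2$ for comparable communities. With high probability, for all $s\ge0$,
\[
\ell(\pi^{(s+1)},Z^*)\le \text{minimax rate}+\frac{(\log K)^3}{K}\,\ell(\pi^{(s)},Z^*).
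\]

We keep the splitting of \cite{ZZ}. Three observations shorten the rest.
\begin{enumerate}
\item A discrepancy inequality that is \emph{linear} in $\ell_1$ norms (Lemma \ref{lem:disc}) holds for the untrimmed network at every density we need. It controls both the perturbation and the edge probabilities.
\item A mean field weight on a wrong label is at most the square root of the oracle likelihood ratio, up to the prior and the perturbation. The mean of this square root is explicit, so no stepwise approximation is needed.
\item The resulting bound is convex in the current loss. Bounding it by a chord covers small and constant order errors at once.
\end{enumerate}
The union bound behind Lemma \ref{lem:disc} is modeled on the discrepancy step of Friedman, Kahn and Szemer\'edi \cite{FKS} and Feige and Ofek \cite{FO}, which is one ingredient of operator norm bounds such as that of \cite{LR}. Our point is that a centered, linear form of this step is already enough. The square root bound is the classical Bhattacharyya bound, and its mean is computed as in \cite{ZZ16,ZZ}.

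One correction to the statement is unavoidable. If a single community contains all but $o(n/k)$ of the nodes, the theorem as stated in \cite{ZZ} is false (Theorem \ref{thm:false}). For all other community sizes we prove it with the same hypotheses, bound and probability (Theorem \ref{thm:ZZ}). It follows from Theorem \ref{thm:main}, which also covers the degenerate sizes under suitably modified hypotheses. All references to \cite{ZZ} are to its arXiv version.

\paragraph{Organization} Section \ref{sec:model} recalls the model and the algorithm. Section \ref{sec:results} states the theorems, Section \ref{sec:disc} discusses the method, and Section \ref{sec:proofs} contains the proofs. The only auxiliary lemma is in the appendix.

\paragraph{Notation} We write $[k]=\{1,\dots,k\}$. For a vector or matrix $X$, $\norm{X}_1$ is the sum of the absolute values of its entries, and $X_{\cdot,a}$ is column $a$. Limits are taken as $n\to\infty$, and all model parameters may depend on $n$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the constant $c_0$ of Section \ref{sec:results}. The digamma function is $\psi$. We use the standard fact that $0<\log x-\psi(x)<1/x$ for $x>0$.

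\section{Mean Field Method for Community Detection}\label{sec:model}

\subsection{Stochastic Block Model}
Each node $i\in[n]$ has a label $z_i\in[k]$, where $k\ge2$ is known and at least two labels occur. The assignment matrix $Z^*$ has entries $Z^*_{ia}=\mathbb I\{z_i=a\}$. The adjacency matrix $A$ is symmetric with zero diagonal. Its entries above the diagonal are independent Bernoulli variables, with mean $P_{ij}=p$ if $z_i=z_j$ and $P_{ij}=q$ otherwise. We put $W=A-\E A$.

\subsection{Batch Coordinate Ascent Variational Inference}
Label $i$ has a categorical prior with weights $\pi^\pri_{ia}>0$. The two edge probabilities have Beta priors with parameters $(\alpha_p^\pri,\beta_p^\pri)$ and $(\alpha_q^\pri,\beta_q^\pri)$. Let $\Pi_1$ be the set of $n\times k$ matrices whose rows are probability vectors. Given $\pi\in\Pi_1$, put $G_{ij}=\sum_a\pi_{ia}\pi_{ja}$ and
\begin{align*}
\alpha_p&=\alpha_p^\pri+\sum_{i<j}G_{ij}A_{ij},&
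\beta_p&=\beta_p^\pri+\sum_{i<j}G_{ij}(1-A_{ij}),\\
\alpha_q&=\alpha_q^\pri+\sum_{i<j}(1-G_{ij})A_{ij},&
\beta_q&=\beta_q^\pri+\sum_{i<j}(1-G_{ij})(1-A_{ij}).
\end{align*}
Define $t$ and $\lambda$ by
\begin{equation}\label{eq:tlambda}
\begin{aligned}
2t&=[\psi(\alpha_p)-\psi(\beta_p)]-[\psi(\alpha_q)-\psi(\beta_q)],\\
2t\lambda&=[\psi(\beta_q)-\psi(\alpha_q+\beta_q)]-[\psi(\beta_p)-\psi(\alpha_p+\beta_p)].
\end{aligned}
\end{equation}
One iteration of BCAVI \cite[Algorithm 1]{ZZ} maps $\pi$ to the matrix $\pi'\in\Pi_1$ with
\begin{equation}\label{eq:update}
\pi'_{ia}\propto\pi^\pri_{ia}\exp\Big[2t\sum_{j\ne i}\pi_{ja}(A_{ij}-\lambda)\Big].
\end{equation}
Starting from $\pi^{(0)}$, which may depend on $A$, this produces $\pi^{(1)},\pi^{(2)},\dots$.

\section{Theoretical Justifications}\label{sec:results}

\subsection{Loss Function and Ground Truth}
The loss $\ell(\pi,Z^*)$ is the minimum of $\norm{\pi-Z^*}_1$ over permutations of the columns of $Z^*$. Let $n_a$ be the size of community $a$. Following \cite{ZZ}, define
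\[
\nb=\min_{a\ne b}\frac{n_a+n_b}2,\qquad
w=\max_{i,a,b}\frac{\pi^\pri_{ia}}{\pi^\pri_{ib}},\qquad
I=-2\log\Big[\sqrt{pq}+\sqrt{(1-p)(1-q)}\Big].
\]
We also use
\[
d=p-q,\qquad m=n-\max_an_a,\qquad \nu=\min\{\nb,m\},\qquad K=\nu^2I/n.
\]
Note that $\nu\le\nb\le n/k$. If $k\ge3$, then $m\ge2\nb$ and so $\nu=\nb$. If $k=2$, then $\nu=m$ is the size of the smaller community.

\subsection{Guarantees for BCAVI}

\begin{theorem}\label{thm:main}
For each $c_0\in(0,1)$ there is $\ci>0$ with the following property. Assume $0<c_0p<q<p\le1/2$ and
\begin{equation}\label{eq:assume}
K\to\infty,\quad \log w=o(\nb I),\quad
\alpha_p^\pri+\beta_p^\pri=o(dn^2/k),\quad
\alpha_q^\pri+\beta_q^\pri=o(dnm).
\end{equation}
Suppose $\ell(\pi^{(0)},Z^*)\le\ci\nu$ with probability at least $1-\epsilon$. Then there is a deterministic $\eta=o(1)$ such that, for large $n$, with probability at least $1-\exp[-(\nb I)^{1/2}]-n^{-1}-\epsilon$,
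\[
\ell(\pi^{(s+1)},Z^*)\le n\exp(-(1-\eta)\nb I)+\frac{(\log K)^3}{K}\,\ell(\pi^{(s)},Z^*)\qquad\text{for all }s\ge0.
\]
\end{theorem}

Iterating gives $\ell(\pi^{(s)},Z^*)\le n\exp(-(1-o(1))\nb I)$ for all $s\ge\nb I/\log K$. This is the minimax rate of \cite{ZZ16}. The next result is Theorem 3.1 of \cite{ZZ}, with the proviso $m\ge\rho n/k$ added.

\begin{theorem}\label{thm:ZZ}
Fix $c_0,\rho\in(0,1)$. Assume $0<c_0p<q<p=o(1)$ and
\begin{equation}\label{eq:ZZassume}
R:=\frac{nI}{wk(n/\nb)^2}\to\infty,\qquad
\alpha_p^\pri,\beta_p^\pri,\alpha_q^\pri,\beta_q^\pri=o(dn^2/k).
\end{equation}
Assume also that $m\ge\rho n/k$. Suppose $\ell(\pi^{(0)},Z^*)\le c\nb$ with probability at least $1-\epsilon$, where $c>0$ is a sufficiently small constant. Then there is $\eta=o(1)$ such that, for large $n$, with probability at least $1-\exp[-(\nb I)^{1/2}]-n^{-1}-\epsilon$,
\begin{equation}\label{eq:ZZ}
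\ell(\pi^{(s+1)},Z^*)\le n\exp(-(1-\eta)\nb I)+\frac{\ell(\pi^{(s)},Z^*)}{\sqrt R}\qquad\text{for all }s\ge0.
\end{equation}
If $k\ge3$, the condition $m\ge\rho n/k$ may be replaced by $\alpha_q^\pri+\beta_q^\pri=o(dnm)$.
\end{theorem}

The proviso holds as soon as two communities have at least $\rho n/k$ nodes each. It is exactly the condition on the community sizes under which the statement of \cite{ZZ} is true. Indeed, if it fails for every $\rho$, then $m=o(n/k)$ along a subsequence, and the next theorem applies there. Its second hypothesis is necessary for $R\to\infty$.

\begin{theorem}\label{thm:false}
Take any $c_0\in(0,1)$ and any sequence of community sizes with $m=o(n/k)$ and $\nb^2/(nk)\to\infty$. There are $p$, $q$ and priors satisfying $c_0p<q<p=o(1)$ and \eqref{eq:ZZassume} such that, for $\pi^{(0)}=Z^*$ and any $\eta=o(1)$, inequality \eqref{eq:ZZ} fails at $s=0$ with probability tending to one.
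\end{theorem}

The reason is that only about $nm$ pairs of nodes carry information on $q$. The proof of Lemma C.1 in \cite{ZZ} uses the count $n^2/(2k)$ for $p$ and then treats $q$ by analogy.

\medskip
\noindent\textit{Remark 1 (Signal and priors).} For comparable community sizes and bounded $w$, we have $K$ of order $nI/k^2$ and $R$ of order $nI/k^3$. Bounded Beta hyperparameters always satisfy \eqref{eq:assume}, because $dn^2/k$ and $dnm$ are at least $dn\nu\gtrsim nK$. So for $k\ge3$ and such priors, the statement of \cite{ZZ} holds for all community sizes.

\medskip
\noindent\textit{Remark 2 (Initialization).} For $k\ge3$ the constant $c$ in Theorem \ref{thm:ZZ} depends only on $c_0$. For $k=2$ it also depends on $\rho$, and this cannot be avoided. Even with flat priors, BCAVI can fail to contract from an initializer with loss $2m$; see the end of Section \ref{sec:false}.

\section{Discussion}\label{sec:disc}

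\subsection{Comparison with Operator Norm Bounds}
Lemma \ref{lem:disc} says that $|x^TWy|\lesssim\tau\norm{x}_1+(np/\tau)\norm{y}_1$ for $x,y\in[-1,1]^n$. A bound $\norm{W}_{\rm op}\lesssim\sqrt{np}$ would imply this, since $\norm{x}_2^2\le\norm{x}_1$. In very sparse networks that operator norm bound is false, because of nodes of large degree. Such nodes do no harm to the lemma: if $x$ is the indicator of one node and $y$ that of its neighbors, the degree is absorbed by $\norm{y}_1$. This is why nothing has to be trimmed.

\subsection{Other Iterative Algorithms}
Theorem \ref{thm:main} remains true if $\psi$ is replaced by $\log$ in \eqref{eq:tlambda}; the last paragraph of Part Two below is then not needed. It also remains true if each node is assigned outright to a label that maximizes the exponent in \eqref{eq:update}. In that case \eqref{eq:soft} below is replaced by $\pi'_{ia}\le\mathbb I\{D_{ia}\ge0\}\le e^{t^*D_{ia}}$. We do not revisit the results of \cite{ZZ} on Gibbs sampling or on the global optimizer.

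\section{Proofs of Main Theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}
We take $\ci$ small in terms of $c_0$, and then $n$ large. No implied constant depends on $\ci$. Set
\[
\delta=\max\Big\{\frac1{\log K},\ \frac{\alpha_p^\pri+\beta_p^\pri}{dn^2/k},\ \frac{\alpha_q^\pri+\beta_q^\pri}{dnm}\Big\}=o(1),
\qquad \tau=\delta\nu d.
\]
Let $g(x)=\log\frac{x}{1-x}$ and $\sigma=g^{-1}$. For $0<y<x<1$ define
\begin{equation}\label{eq:TL}
T(x,y)=\frac{g(x)-g(y)}2,\qquad
\Lambda(x,y)=\frac{1}{2T(x,y)}\log\frac{1-y}{1-x}=\int_0^1\sigma\big(vg(x)+(1-v)g(y)\big)\,dv.
\end{equation}
The last equality holds because $\sigma$ is the derivative of $\log(1+e^u)$. It shows that $y\le\Lambda(x,y)\le x$. Put $t^*=T(p,q)$ and $\lambda^*=\Lambda(p,q)$.

We have $g'\asymp1/p$ on $J=[q/2,3p/2]$. Also $2(1-e^{-I/2})=(\sqrt p-\sqrt q)^2+(\sqrt{1-q}-\sqrt{1-p})^2$ and $e^{-I/2}\ge1/2$. Hence
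\begin{equation}\label{eq:orders}
t^*\asymp\frac dp,\qquad I\asymp\frac{d^2}p,\qquad
\frac{\tau^2}{np}\asymp\delta^2K\to\infty,\qquad
\nb I\ge\nu I=\frac{Kn}{\nu}\ge Kk.
\end{equation}
In particular $\nu\to\infty$ and $\sqrt{np}\le\tau\le np$.

We need two events. First, by Lemma \ref{lem:disc}, with probability at least $1-n^{-1}$,
\begin{equation}\label{eq:E1}
|x^TWy|\le12\Big(\tau\norm{x}_1+\frac{np}{\tau}\norm{y}_1\Big)\qquad\text{for all }x,y\in[-1,1]^n.
\end{equation}
Second, for $a\ne b=z_i$, let
\[
D^*_{ia}=\sum_{j\ne i}(Z^*_{ja}-Z^*_{jb})(A_{ij}-\lambda^*),\qquad n_{ia}=\frac{n_a+n_b}2\ge\nb.
\]
On $\{0,1\}$, the function $x\mapsto e^{2t^*(x-\lambda^*)}$ is the likelihood ratio of $\mathrm{Ber}(p)$ to $\mathrm{Ber}(q)$. So $e^{t^*D^*_{ia}}$ is a product of $n_a+n_b-1$ independent factors, each with mean $\sqrt{pq}+\sqrt{(1-p)(1-q)}=e^{-I/2}$. By Markov's inequality, with probability at least $1-\exp[-(\nb I)^{1/2}]$,
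\begin{equation}\label{eq:E2}
\Xi:=\sum_i\sum_{a\ne z_i}\exp(t^*D^*_{ia}+n_{ia}I)\le nk\exp\big[I/2+(\nb I)^{1/2}\big].
\end{equation}

From now on we assume \eqref{eq:E1} and \eqref{eq:E2}, and the argument is deterministic. Fix any $\pi\in\Pi_1$ with $L:=\ell(\pi,Z^*)\le\ci\nu$. Neither event depends on the names of the true communities, so we may rename them to have $L=\norm{\Delta}_1$, where $\Delta=\pi-Z^*$. Put $\zeta=\delta+L/\nu$. The proof has three parts.

\medskip
\noindent\textbf{Part One: One Iteration.} We will show in Part Two that
\begin{equation}\label{eq:param}
t\ge t^*/2\qquad\text{and}\qquad|\lambda-\lambda^*|\lesssim\zeta d.
\end{equation}

We first set aside the nodes with a large perturbation. Let $S_a=\{i:|(W\Delta_{\cdot,a})_i|>24\tau\}$ and $S=\bigcup_aS_a$. Apply \eqref{eq:E1} with $y=\Delta_{\cdot,a}$, and with $x$ equal to the sign of $Wy$ on $S_a$ and zero elsewhere. This gives $24\tau|S_a|\le12\tau|S_a|+12(np/\tau)\norm{\Delta_{\cdot,a}}_1$. Summing over $a$,
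\begin{equation}\label{eq:S}
|S|\le\frac{np}{\tau^2}L\lesssim\frac{(\log K)^2}{K}L.
\end{equation}

Now let $i\notin S$ and $a\ne b=z_i$, and put $D_{ia}=\sum_{j\ne i}(\pi_{ja}-\pi_{jb})(A_{ij}-\lambda)$. By \eqref{eq:update},
\begin{equation}\label{eq:soft}
\pi'_{ia}\le\min\{1,we^{2tD_{ia}}\}\le we^{t^*D_{ia}}.
\end{equation}
The second inequality is trivial if $D_{ia}\ge0$, and follows from $2t\ge t^*$ otherwise. Next,
\[
D_{ia}-D^*_{ia}=(\lambda^*-\lambda)\sum_{j\ne i}(\pi_{ja}-\pi_{jb})
+\sum_{j\ne i}(\Delta_{ja}-\Delta_{jb})(P_{ij}-\lambda^*)
+\big[W(\Delta_{\cdot,a}-\Delta_{\cdot,b})\big]_i.
\]
In absolute value, the three terms are at most $|\lambda-\lambda^*|(2n_{ia}+L)$, $dL$ and $48\tau$. Since $L\le\nu\le n_{ia}$, each is $O(\zeta dn_{ia})$. As $t^*d\asymp I$, there is a constant $C=C(c_0)$ such that
\[
t^*D_{ia}\le t^*D^*_{ia}+C\zeta n_{ia}I.
\]
Take $\ci\le1/(4C)$, so that $C\zeta\le1$. Row $i$ contributes $2\sum_{a\ne z_i}\pi'_{ia}\le2$ to $\norm{\pi'-Z^*}_1$. Using \eqref{eq:soft} outside $S$, and then \eqref{eq:E2}, we get
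\begin{equation}\label{eq:F}
\norm{\pi'-Z^*}_1\le2|S|+2w\,\Xi\,e^{-(1-C\zeta)\nb I}\le2|S|+F(L),
\end{equation}
where
\[
F(x)=n\exp\big[-(1-\eta-Cx/\nu)\nb I\big],\qquad
\eta=C\delta+\frac{\log(2wk)+I/2+(\nb I)^{1/2}}{\nb I}.
\]
By \eqref{eq:assume} and \eqref{eq:orders}, $\eta=o(1)$. Therefore
\begin{equation}\label{eq:Fend}
F(0)\le F(\ci\nu)\le ne^{-\nb I/2}\le\frac{2n}{\nb I}\le\frac{2\nu}K.
\end{equation}
Since $F$ is convex, $F(L)\le F(0)+2L/(\ci K)$. Together with \eqref{eq:S} and \eqref{eq:F}, this gives, for large $n$,
\begin{equation}\label{eq:onestep}
\ell(\pi',Z^*)\le n\exp(-(1-\eta)\nb I)+\frac{(\log K)^3}{K}L.
\end{equation}

\medskip
\noindent\textbf{Part Two: Model Parameters.} We prove \eqref{eq:param}. Let $G^*_{ij}=\mathbb I\{z_i=z_j\}$. Since $|G_{ij}-G^*_{ij}|\le\sum_a(|\Delta_{ia}|+|\Delta_{ja}|)$, we have $\sum_{i<j}|G_{ij}-G^*_{ij}|\le nL$. There are at least $n(n/k-1)/2$ pairs within communities, and $\frac12\sum_an_a(n-n_a)\ge nm/2$ pairs between communities. For $\ci\le1/8$ it follows that
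\[
N_p:=\alpha_p+\beta_p\ge\frac{n^2}{4k},\qquad N_q:=\alpha_q+\beta_q\ge\frac{nm}4.
\]
Both are at least $n\nu/4$. Let $\hat p=\alpha_p/N_p$ and $\hat q=\alpha_q/N_q$. Then
\[
N_p(\hat p-p)=\big[(1-p)\alpha_p^\pri-p\beta_p^\pri\big]+\frac12\sum_a\pi_{\cdot,a}^TW\pi_{\cdot,a}-d\sum_{i<j}G_{ij}(1-G^*_{ij}).
\]
In absolute value, the first term is at most $4\delta dN_p$. The second is at most $12\tau n$, by \eqref{eq:E1} and $np/\tau\le\tau$. The third is at most $dnL$. Likewise,
\[
N_q(\hat q-q)=\big[(1-q)\alpha_q^\pri-q\beta_q^\pri\big]+\frac12\Big[1_n^TW1_n-\sum_a\pi_{\cdot,a}^TW\pi_{\cdot,a}\Big]+d\sum_{i<j}(1-G_{ij})G^*_{ij},
\]
and the three terms are at most $4\delta dN_q$, $24\tau n$ and $dnL$. Hence
\[
\max\{|\hat p-p|,|\hat q-q|\}\le100\,\zeta d.
\]
For small $\ci$ this gives $\hat q<\hat p$, with both in $J$. Let $\hat t=T(\hat p,\hat q)$ and $\hat\lambda=\Lambda(\hat p,\hat q)$. Since $g'\asymp1/p$ on $J$ and $\sigma'\asymp p$ on $g(J)$, formula \eqref{eq:TL} yields
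\[
|\hat t-t^*|\lesssim\zeta d/p,\qquad|\hat\lambda-\lambda^*|\lesssim\zeta d.
\]

Finally, $(\hat t,\hat\lambda)$ is what \eqref{eq:tlambda} gives with $\log$ in place of $\psi$. We have $\alpha_p,\alpha_q\gtrsim n\nu p$ and $\beta_p,\beta_q\gtrsim n\nu$. Moreover $1/(n\nu)\le I/(nK)\lesssim\delta d^2/p$. Therefore
\[
|t-\hat t|\lesssim\delta d^2/p^2,\qquad|t\lambda-\hat t\hat\lambda|\lesssim\delta d^2/p.
\]
The first bound shows that $|t-t^*|\lesssim\zeta t^*$, so $t\ge t^*/2$ for small $\ci$. Since $\hat\lambda\in J$, we also have $t(\lambda-\hat\lambda)=(t\lambda-\hat t\hat\lambda)+(\hat t-t)\hat\lambda=O(\delta d^2/p)$. Thus $|\lambda-\hat\lambda|\lesssim\delta d$, and \eqref{eq:param} follows.

\medskip
\noindent\textbf{Part Three: Multiple Iterations.} By \eqref{eq:Fend}, the right side of \eqref{eq:onestep} is at most $2\nu/K+\ci\nu(\log K)^3/K\le\ci\nu$. So on the events \eqref{eq:E1} and \eqref{eq:E2}, BCAVI maps the set $\{\pi:\ell(\pi,Z^*)\le\ci\nu\}$ into itself, and \eqref{eq:onestep} holds at every point of this set. The theorem follows by induction on $s$.\qed

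\subsection{Proof of Theorem \ref{thm:ZZ}}
Since $m\ge\rho n/k\ge\rho\nb$, we have $\nu\ge\rho\nb$ and $K\ge\rho^2wkR\ge\rho^2R$. Also $\nb I\ge wR$ and $dn^2/k\le dnm/\rho$. So \eqref{eq:assume} holds, and Theorem \ref{thm:main} applies with $c=\rho\ci$. For large $n$,
\[
(\log K)^3/K\le K^{-2/3}\le(\rho^2R)^{-2/3}\le R^{-1/2}.
\]
If $k\ge3$, then $\nu=\nb$ and we may take $c=\ci$. The bound on $m$ is then needed only for the last condition of \eqref{eq:assume}.\qed

\subsection{Proof of Theorem \ref{thm:false}}\label{sec:false}
Let $p\to0$ so slowly that $nk/\nb^2$, $mk/n$ and $1/\log n$ are all $o(p)$. Let $q=\sqrt{c_0}\,p$, so that $d\asymp I\asymp p$. Take uniform priors on the labels, $\alpha_p^\pri=\beta_p^\pri=1$ and $\alpha_q^\pri=\beta_q^\pri=B$, where $nm=o(B)$ and $B=o(pn^2/k)$. Then \eqref{eq:ZZassume} holds.

Start from $\pi^{(0)}=Z^*$. There are at most $nm$ pairs between communities, so $\alpha_q\sim\beta_q\sim B$. By the Chernoff bound, with probability tending to one, all degrees are at most $2np$, $\alpha_p\sim pn^2/2$ and $\beta_p\sim n^2/2$. Then $2t=\log p+o(1)$ and $2t\lambda=-\log2+o(1)$. Hence the exponent in \eqref{eq:update} equals $n_a\log2+o(n)$, uniformly in $i$ and $a$. Every row of $\pi^{(1)}$ therefore puts mass at least $1-ke^{-n/2}$ on the largest community, and $\ell(\pi^{(1)},Z^*)\ge2m-o(1)\ge1$. But $\nb I\gtrsim\sqrt n/\log n$, so the right side of \eqref{eq:ZZ} at $s=0$ is $o(1)$.\qed

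\medskip
The same computation gives the example in Remark 2. Take $k=2$, $p=1/\log n$, $q=\sqrt{c_0}\,p$, uniform priors on the labels, and all Beta hyperparameters equal to $1$. Let $\pi^{(0)}$ give every node the same label, so that its loss is $2m$. Then $\alpha_q=\beta_q=1$. With probability tending to one, $2t=\log p+O(1)$ and $2t\lambda=-1+o(1)$. The exponents in \eqref{eq:update} are $n+o(n)$ for the common label and $0$ for the other, so the loss of $\pi^{(1)}$ is still $2m-o(1)$.

\appendix
\section{Statement and Proof of the Auxiliary Lemma}

\begin{lemma}\label{lem:disc}
Let $A$ be a symmetric $n\times n$ matrix with zero diagonal, whose entries above the diagonal are independent Bernoulli variables with means at most $p$, where $p>0$. Let $W=A-\E A$ and $\sqrt{np}\le\tau\le np$. With probability at least $1-n^{-1}$,
\[
|x^TWy|\le12\Big(\tau\norm{x}_1+\frac{np}{\tau}\norm{y}_1\Big)\qquad\text{for all }x,y\in[-1,1]^n.
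\]
\end{lemma}

\begin{proof}
Since $x_i=\int_0^1\operatorname{sgn}(x_i)\,\mathbb I\{|x_i|>u\}\,du$, the vector $x$ is an average of vectors in $\{0,\pm1\}^n$ whose $\ell_1$ norms average to $\norm{x}_1$. The same holds for $y$. So it suffices to treat $x,y\in\{0,\pm1\}^n$. Replacing $x$ by $-x$, we may drop the absolute value. Since $W$ is symmetric and $\tau\ge np/\tau$, the case $\norm{x}_1>\norm{y}_1$ follows by exchanging $x$ and $y$. We therefore assume $\norm{x}_1\le\norm{y}_1=r$, with $1\le r\le n$.

Put $\kappa=\tau/(np)\le1$, $\gamma=\log(en/r)\ge1$ and $\mu=\kappa\gamma/2$. Write $x^TWy=\sum_{i<j}c_{ij}W_{ij}$, where $c_{ij}=x_iy_j+x_jy_i$. Then $|c_{ij}|\le2$ and $\sum_{i<j}c_{ij}^2\le2r\norm{x}_1$. For $|\theta|\le1$,
\[
\log\E e^{\theta\gamma W_{ij}}\le p\,(e^{\theta\gamma}-1-\theta\gamma)\le p\,\theta^2e^{\gamma},
\]
where the second step compares power series. Taking $\theta=\kappa c_{ij}/2$ and summing over $i<j$,
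\[
\log\E e^{\mu x^TWy}\le p\cdot\frac{\kappa^2}4\cdot2r\norm{x}_1\cdot\frac{en}r=\frac e2\,\kappa\tau\norm{x}_1\le12\mu\tau\norm{x}_1.
\]
By Markov's inequality,
\[
\mathbb P\big(x^TWy>12\tau\norm{x}_1+12r/\kappa\big)\le e^{-12\mu r/\kappa}=e^{-6r\gamma}.
\]
At most $2^r(en/r)^r\le e^{2r\gamma}$ vectors in $\{0,\pm1\}^n$ have $r$ or fewer nonzero entries. So there are at most $e^{4r\gamma}$ pairs $(x,y)$ for each $r$. Since $(en/r)^r$ increases on $[1,n]$, the total failure probability is at most $\sum_{r=1}^n(en/r)^{-2r}\le n(en)^{-2}\le n^{-1}$.
\end{proof}

\end{document}
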